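# Kolmogorov–Fokker–Planck equations with vacuum: the sharp threshold for uniqueness of weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinetic Fokker–Planck equations with a measurable diffusion matrix and a collision frequency $\nu(t,x)\ge0$ that may vanish. Bounded weak solutions are unique and satisfy the energy equality when $\nu$ has more than $3/2$ derivatives in $L^2$, or more than $1+1/p$ derivatives in $L^p$ for some $1<p\le2$. These exponents are sharp. In every dimension we construct a single $\nu$, with every smaller amount of regularity and Hölder continuous of every order below one, for which a smooth probability density has infinitely many non-negative evolutions of finite energy.

## 1. Introduction

In non-linear kinetic models, the diffusion in velocity is generated by the gas itself, so it disappears in vacuum. The theory of weak solutions of Auscher, Imbert and Niebel [3] asks for no regularity of the coefficients, but it needs a lower bound on the diffusion. This article determines how much Sobolev regularity can replace that lower bound.

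We first state the results, then the embedding on which uniqueness rests. We then explain the mechanisms, review earlier work and list what remains open.

### 1.1. Equations with vacuum

Let $d\ge1$, $\Omega=(0,1)\times\mathbb R^d\times\mathbb R^d$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. We consider
$$
\mathcal Tf=\nu(t,x)\,\nabla_v\cdot(\mathbf A\nabla_vf)\quad\text{in }\Omega,\qquad f(0)=\psi. \tag{1.1}
$$
The real matrix $\mathbf A(t,x,v)$ is measurable, bounded and uniformly elliptic. The collision frequency $\nu$ is measurable, bounded and non-negative. In the non-linear model of [9], for instance, $\nu$ is the density $\int f\,dv$.

### 1.2. Weak solutions: definition, main results and consequences

The energy class is
$$
\mathcal E_\nu=\{f\in L^\infty(\Omega)\cap L^\infty_tL^2_{x,v}\;;\ \sqrt\nu\,\nabla_vf\in L^2(\Omega)\},
$$
where $\sqrt\nu\,\nabla_vf$ means the distribution $\nabla_v(\sqrt\nu f)$.

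**Definition 1.1 (Weak solutions).** Let $\psi\in L^2\cap L^\infty$. A function $f\in\mathcal E_\nu$ is a weak solution of (1.1) if, for all $\varphi\in C_c^\infty([0,1)\times\mathbb R^{2d})$,
$$
-\int_\Omega f\,\mathcal T\varphi+\int_\Omega\nu\,\mathbf A\nabla_vf\cdot\nabla_v\varphi=\int_{\mathbb R^{2d}}\psi\,\varphi(0).
$$

Our regularity assumption is
$$
\nu\in L^p\big(0,1;W^{\alpha,p}_{\rm loc}(\mathbb R^d)\big)\quad\text{for some }1<p\le2\text{ and }\alpha>1+\tfrac1p. \tag{H}
$$

**Theorem 1.2 (Existence and uniqueness).** *Assume (H). For every $\psi\in L^2\cap L^\infty$, problem (1.1) has exactly one weak solution. It belongs to $C([0,1);L^2_{x,v})$, and for $0\le t<1$,*
$$
\|f(t)\|_2^2+2\int_0^t\!\!\iint\nu\,\mathbf A\nabla_vf\cdot\nabla_vf=\|\psi\|_2^2. \tag{1.2}
$$

**Theorem 1.3 (Non-uniqueness).** *For every $d\ge1$ there is a function $0\le\nu\le1$, compactly supported in $(0,1)\times\mathbb R^d$, such that*
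$$
\begin{gathered}
\nu\in W^{\alpha,p}(\mathbb R^{1+d})\quad\text{for all }1\le p\le\infty\text{ and }\alpha<1+\tfrac1p,\\
\sqrt\nu\in H^\gamma(\mathbb R^{1+d})\quad\text{for all }\gamma<1,
\end{gathered}\tag{1.3}
$$
*and such that the equation $\mathcal Tf=\nu\Delta_vf$ has the following properties.*

1. *It has a non-zero weak solution with initial datum $0$.*
2. *For $\psi=c\exp(-\sqrt{1+|x|^2+|v|^2})$, normalised to have mass one, it has infinitely many weak solutions that are probability densities at all times.*

Thus $3/2$ is the threshold in the scale $H^\alpha$, and $1+1/p$ is the threshold in $W^{\alpha,p}$ for $1<p\le2$. The coefficient in Theorem 1.3 is Hölder continuous of every order below one, and the equation has no force term.

**Corollary 1.4 (No defect measure).** *Assume (H). Let $\nu_n$ be uniformly bounded, with $\inf\nu_n>0$ for each $n$ and $\nu_n\to\nu$ almost everywhere. The corresponding solutions satisfy $f_n\to f$ and $\sqrt{\nu_n}\nabla_vf_n\to\sqrt\nu\nabla_vf$ strongly in $L^2((0,T)\times\mathbb R^{2d})$ for all $T<1$.*

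**Corollary 1.5 (Non-uniqueness in law).** *With $\nu$ and $\psi$ as in Theorem 1.3, the system*
$$dX_t=V_t\,dt,\qquad dV_t=\sqrt{2\nu(t,X_t)}\,dW_t,\qquad (X_0,V_0)\sim\psi,$$
*has weak solutions with infinitely many different laws, all with bounded densities at each time.*

### 1.3. The kinetic embedding

As in [3], uniqueness comes from a statement about functions and their transport derivatives, in the spirit of Lions' embedding.

**Theorem 1.6 (Kinetic embedding with vacuum).** *Assume (H). Let $f\in\mathcal E_\nu$ satisfy $\mathcal Tf=\nabla_v\cdot(\sqrt\nu\,G)+r$ with $G\in L^2(\Omega)$ and $r\in L^1(\Omega)$. Then*
$$
\frac12\frac d{dt}\|f(t)\|_2^2=\iint\big(rf-G\cdot\sqrt\nu\,\nabla_vf\big)\,dx\,dv\qquad\text{in }\mathcal D'(0,1).
$$

**Remark 1.7.** This identity fails for the solution in Theorem 1.3(1). That solution vanishes for small times, and the identity would force it to remain zero.

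### 1.4. Highlights and observations

To prove Theorem 1.6, we regularise $f$ at scale $\varepsilon$ with a resolvent in $x$. The resulting error is the pairing of $\Delta_x\nu$ with $\int\varepsilon^2|\nabla_vf_\varepsilon|^2dv$. This is a velocity average, and it has almost half a derivative uniformly in $\varepsilon$. Hence $3/2=2-1/2$.

For the counterexample we need a diffusion that rearranges a function while dissipating almost nothing. Exchanging mass between two velocities is cheap if the function has nearly the same value at both. The obstacle is that $\nu(t,x)$ acts on all velocities at once. We therefore concentrate $\nu$ on a Besicovitch-type set, whose shadow is large for the two chosen velocities and tiny for the others.

This device transfers energy to finer scales. To reach the sharp exponent it must act on a periodic family of velocity bumps, and each use makes that family less sparse. A second, cruder device restores sparsity but increases the energy passed to the next scale. We use it only rarely.

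### 1.5. Review of literature

*Weak solutions.* For $\inf\nu>0$, well-posedness with measurable coefficients is proved in [3]. Nyström [12] develops the local theory for $A_2$ weights in the diffusive variables. For the Landau and non-cutoff Boltzmann equations, the known large-data solutions carry a defect measure in the dissipation [16, 1]. Corollary 1.4 excludes such a defect for (1.1).

*Degenerate diffusions.* General uniqueness theories require two derivatives of the diffusion matrix, or one derivative of its square root. See [14] for the classical case, Le Bris and Lions [11] for $W^{1,2}$ square roots, and Trevisan [15] for weak second derivatives. Assumption (H) involves fewer than two derivatives of $\nu$ and none of $\mathbf A$. It is not comparable with the condition $\sqrt\nu\in W^{1,2}$, whose order of differentiability is optimal by (1.3). For rough forces without diffusion, a gain due to the kinetic structure was found by Champagnat and Jabin [4].

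*Ideas used in the proofs.* The half derivative of averaging under dual integrability assumptions is due to Jabin, Lin and Tadmor [10] and to Arsénio and Lerner [2]. Lemma 2.1 is an elementary variant. Our regularisation argument follows the pattern of DiPerna and Lions [6]. Sets with prescribed projections were constructed by Falconer [7], and the digit construction in Lemma 4.2 is in the manner of Sawyer [13]. Cascades producing non-uniqueness are familiar for transport equations [5]. The failure of smooth approximation in weighted elliptic energy spaces was studied by Zhikov [17].

To our knowledge, Theorems 1.2, 1.3 and 1.6 are new.

### 1.6. Open questions

We do not treat the endpoint $\alpha=1+1/p$ or non-local diffusions. In the Hölder scale, our results give uniqueness for $\alpha>3/2$ and non-uniqueness for $\alpha<1$, leaving the range between open. They do not decide whether the defect measure of the non-linear Landau equation vanishes.

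### 1.7. Organisation of the article

Sections 2 and 3 contain the positive results. Sections 4 and 5 build the two devices, and Section 6 iterates them. Section 7 deduces non-uniqueness.

### 1.8. Notation

Functions are real-valued, and $\mathbb T_M=\mathbb R/M\mathbb Z$. We fix a smooth even probability density $\eta$ supported in the unit ball. We also fix a smooth even $\zeta:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac34,\frac34]$ and supported in $[-1,1]$. For a kernel $\kappa$ we write $\kappa_\varepsilon=\varepsilon^{-d}\kappa(\cdot/\varepsilon)$. From Section 4 on, $C$ and the constants in $\lesssim$ depend at most on $d$.

## 2. The kinetic embedding

### 2.1. An averaging lemma

**Lemma 2.1.** *Let $e$ be a function on $\mathbb R^{1+2d}$ vanishing for $|v|\ge R$, with $\|e\|_1+\|e\|_\infty\le R$ and $\mathcal Te\in L^1$. Put $q=\int e\,dv$. If $2\le p'<\infty$ and $0<\gamma<1/p'$, then*
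$$\|q\|^{p'}_{L^{p'}_tW^{\gamma,p'}_x}\lesssim_{d,R,\gamma,p'}1+\|\mathcal Te\|_1 .$$

*Proof.* Set $s=\gamma p'/2<1/2$. Integration along characteristics gives
$$\|e(t+\tau,x+\tau v,v)-e(t,x,v)\|_2^2\le2R\min\big(|\tau|\,\|\mathcal Te\|_1,\,2R\big).$$
Integrate against $|\tau|^{-1-2s}d\tau$ and apply Plancherel's theorem in $(t,x)$:
$$\int|\omega+\xi\cdot v|^{2s}|\hat e(\omega,\xi,v)|^2\lesssim1+\|\mathcal Te\|_1 .$$
Since $\int_{|v|\le R}|\omega+\xi\cdot v|^{-2s}dv\lesssim|\xi|^{-2s}$, the Cauchy–Schwarz inequality gives the same bound for $\|q\|^2_{L^2_t\dot H^s_x}$.

Finally, $q$ is bounded in $L^1\cap L^\infty$, so $|q(x)-q(x')|^{p'}\lesssim|q(x)-q(x')|^2$. The Gagliardo seminorms of $W^{\gamma,p'}$ and $H^s$ have the same kernel, and the claim follows. ∎

### 2.2. Proof of Theorem 1.6

*Step 1: reduction.* Write $\langle\mathcal Tf,\varphi\rangle=\int(r\varphi-G\cdot\sqrt\nu\nabla_v\varphi)$. It suffices to prove
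$$\langle\mathcal Tf,f\rangle=0\quad\text{when }f,G,r\text{ have compact support in }\Omega. \tag{2.1}$$
Indeed, applying (2.1) to $\chi f$ with $\chi\in C_c^\infty(\Omega)$ gives $\langle\mathcal Tf,\varphi f\rangle+\frac12\int f^2\mathcal T\varphi=0$ for $\varphi=\chi^2$. By polarisation this holds for all test functions $\varphi$. Take $\varphi=\varphi_0(t)\zeta(|x|/R^2)\zeta(|v|/R)$ and let $R\to\infty$.

To prove (2.1) we may cut off $\nu$, and assume $\nu\in L^p(\mathbb R;W^{\alpha,p}(\mathbb R^d))$ with $\alpha<2$. Constants below are independent of $\varepsilon$.

*Step 2: regularisation.* The operator $J=(1-\varepsilon^2\Delta_x)^{-1}$ is convolution with a probability density, and $\varepsilon\nabla_xJ$ is bounded on $L^2$. With $*$ denoting convolution in $v$, set
$$f_\varepsilon=J(\eta_\varepsilon*f),\quad h=\nabla_v(\eta_\varepsilon*f),\quad H=Jh=\nabla_vf_\varepsilon,\quad e=\varepsilon^2|H|^2,\quad q=\int e\,dv .$$
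The function $\varepsilon H$ is bounded in $L^2\cap L^\infty$ and has bounded support in $v$. Put
$$\mathsf X=\int\nu|H|^2,\qquad\mathsf N=\|q\|_{L^{p'}_tW_x^{2-\alpha,p'}} .$$
Multiplying $H-\varepsilon^2\Delta_xH=h$ by $2H$ yields $|H|^2\le|h|^2+\Delta_xe$. Since $\nu$ does not depend on $v$, we have $\int\nu|h|^2\le\int\nu|\nabla_vf|^2$. Moreover, $\Delta$ maps $W^{\alpha,p}$ into the dual of $W^{2-\alpha,p'}$. Hence
$$\mathsf X\lesssim1+\mathsf N,\qquad\int\nu\,J(|H|^2)=\mathsf X+\iint\nu\,\Delta_xJq\lesssim1+\mathsf N. \tag{2.2}$$

*Step 3: transport of $e$.* For a kernel $\kappa\in C_c^\infty(\mathbb R^d)$,
$$\mathcal TJ(\kappa_\varepsilon*f)=J(\kappa_\varepsilon*\mathcal Tf)+\varepsilon\nabla_x\cdot J\big((v\kappa)_\varepsilon*f\big). \tag{2.3}$$
With $\kappa=\nabla\eta$ this reads $\mathcal T(\varepsilon H)=\varepsilon^{-1}J(\sqrt\nu\,G^\varepsilon)+r^\varepsilon$, where $G^\varepsilon$ is bounded in $L^2$ and $r^\varepsilon$ is bounded in $L^1+L^2$. The chain rule, Jensen's inequality and (2.2) give
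$$\|\mathcal Te\|_1\lesssim1+\int\sqrt\nu\,J(|H|)\,|G^\varepsilon|\lesssim1+\Big(\int\nu\,J(|H|^2)\Big)^{1/2}\lesssim1+\mathsf N^{1/2}.$$
The middle expressions are finite because $\nu$ is bounded. Since $2-\alpha<1/p'$, Lemma 2.1 shows that $\mathsf N$ is finite and that $\mathsf N^{p'}\lesssim1+\mathsf N^{1/2}$. So $\mathsf N$ and $\mathsf X$ are bounded.

*Step 4: conclusion.* It follows that $\sqrt\nu\nabla_vf_\varepsilon\rightharpoonup\sqrt\nu\nabla_vf$ in $L^2$, and so $\langle\mathcal Tf,f_\varepsilon\rangle\to\langle\mathcal Tf,f\rangle$.

The function $f_\varepsilon$ is bounded, lies in $W^{1,1}_{\rm loc}$ and has $\nabla_vf_\varepsilon\in L^2$, so it is an admissible test function. By (2.3) with $\kappa=\eta$,
$$\langle\mathcal Tf,f_\varepsilon\rangle=-\int f\,\mathcal Tf_\varepsilon=-\langle\mathcal Tf,f_\varepsilon\rangle-\int f\,\varepsilon\nabla_x\cdot J\big((v\eta)_\varepsilon*f\big).$$
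The last integral tends to zero because $\int v\eta=0$. This proves (2.1). ∎

## 3. Existence and uniqueness of weak solutions

We use the following case of [3, Section 6.2]. If $\inf\nu>0$ and $\psi\in L^2$, then (1.1) has a unique solution in $L^2_{t,x}H^1_v$. It lies in $C([0,1];L^2_{x,v})$ and satisfies (1.2).

In that case the comparison principle holds. Indeed, convolution in the variables $(x-tv,v)$ commutes with $\mathcal T$ and $\nabla_v$, which justifies testing with positive parts. In particular $\|f\|_\infty\le\|\psi\|_\infty$.

*Proof of Theorem 1.2.* Let $\nu_n$ be as in Corollary 1.4, for example $\nu_n=\nu+1/n$. The solutions $f_n$ are bounded in $L^\infty\cap L^\infty_tL^2_{x,v}$, and $G_n=\nabla_v(\sqrt{\nu_n}f_n)$ is bounded in $L^2$. Along a subsequence, $f_n\rightharpoonup f$ and $G_n\rightharpoonup\nabla_v(\sqrt\nu f)$. The limit is a weak solution. Its weakly continuous representative satisfies $f(0)=\psi$ and $\|f(t)\|_2\le\|\psi\|_2$.

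For uniqueness, extend the difference of two solutions, and $\nu$, by zero for $t<0$. Theorem 1.6, applied on $(-1,1)$, shows that the $L^2$ norm of the difference does not increase. So the difference vanishes.

Restarting at an arbitrary time and using uniqueness, we see that $\|f(t)\|_2^2$ is non-increasing. By Theorem 1.6 it agrees almost everywhere with an absolutely continuous function, and hence everywhere on $(0,1)$. It is continuous at $0$ by weak lower semicontinuity. This gives (1.2) and strong continuity. ∎

*Proof of Corollary 1.4.* By uniqueness the whole sequence converges weakly. Integrating (1.2) in time gives
$$\int_\Omega f_n^2+2\int_\Omega(1-t)\,\mathbf AG_n\cdot G_n=\|\psi\|_2^2,$$
and the limit satisfies the same identity. The left side is the square of a Hilbert norm, so the convergence is strong. ∎

## 4. Moving a velocity profile at small cost

From now on we use the coordinates $(y,v)=(x-tv,v)$. Then $\mathcal T$ becomes $\partial_t$, while $x$ and $\nabla_v$ become
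$$x_t=y+tv,\qquad D_t=\nabla_v-t\nabla_y .$$
Note that $D_t$ commutes with multiplication by $\nu=\nu(t,x_t)$. Sections 4–6 prove the following statement.

**Proposition 4.1 (Almost free creation of energy).** *For every $\varepsilon>0$ there is $0\le\nu\le1$, compactly supported in $[\frac14,\frac12]\times\mathbb R^d$ and satisfying (1.3), with the following property. There are a function $g$ with $|g|\le C$, a field $F$ and a finite measure $r$, all supported in $\{|(y,v)|\le2\}$, such that*
$$\partial_tg=\nu\,D_t\cdot F+r .$$
*The function $g$ is smooth in $(y,v)$ for almost every $t$. It equals a fixed function $g^-$ for $t<\frac14$ and a fixed function $g^+\ne0$ for $t>\frac12$, and*
$$\|g^-\|_2^2+\int_\Omega\nu\,(|D_tg|^2+|F|^2)+|r|(\Omega)\le\varepsilon\|g^+\|_2^2 .$$

We take $d=1$ until the end of Section 6.

### 4.1. Pulses and chains

We work on the cylinder $\mathbb T_1\times\mathbb R$ with measure $dy\,dv$, or on a torus $\mathbb T_{M'}\times\mathbb T_M$ with measure $dy\,dv/M'$.

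A *pulse* models a very short burst of diffusion. It consists of a time $t_j$, a smooth function $\nu_j\ge0$ with the period of $y$, and smooth compactly supported functions $g_j(s,y,v)$ and $F_j(s,y,v)$. Here $s\in[0,1]$ is an internal time.

A *chain* from $g^{\rm in}$ to $g^{\rm out}$ is a list of pulses with $t_1\le\dots\le t_n$. On the torus we require the times to be distinct and to lie in $(M'/M)\mathbb Z$, so that $\nu_j(x_{t_j})$ is well defined. With the conventions $g_0(1)=g^{\rm in}$ and $g_{n+1}(0)=g^{\rm out}$, set
$$
\begin{aligned}
\text{cost}&=\sum_j\int_0^1\!\!\int\nu_j(x_{t_j})\big(|D_{t_j}g_j|^2+F_j^2\big),\\
\text{error}&=\sum_j\int_0^1\!\!\int\big|\partial_sg_j-\nu_j(x_{t_j})D_{t_j}F_j\big|+\sum_{j=0}^n\|g_{j+1}(0)-g_j(1)\|_1 .
\end{aligned}
$$
On the cylinder, the *weight* of a chain is $\sum_j\int_0^1\nu_j$. The *size* of a chain is the largest of $n$, the $|t_j|$, the spatial $C^2$ norms of $\nu_j,g_j(s),F_j(s)$, and the radii of the supports in $v$. All chains below satisfy $|g_j|\le C$.

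On the cylinder, two operations preserve cost, error and weight:

- replacing $y$ by $y+cv$ and $t_j$ by $t_j+c$;
- replacing $v$ by $v-v_0$ and $\nu_j$ by $\nu_j(\cdot-t_jv_0)$.

Chains between functions of $v$ alone can therefore be translated in $v$ and concatenated. The resulting size is polynomial in the sizes, the translations and the number of chains.

### 4.2. Selecting velocities

**Lemma 4.2.** *Let $N\ge4$ and $B\ge2N$ be integers. Let $\mathcal G\subset[-2,2]$ be a union of one or two closed intervals. There are $n\le B^{3NB}$ points $(t_j,z_j)\in[0,1]\times\mathbb R$ and $\delta\in(0,\frac1{32})$, with $n\delta\gtrsim N^{-12}$, such that for $|v|\le N$ the numbers $z_j-t_jv$ lie in $[-\frac18,\frac18]$ and:*

1. *they are $2\delta$-separated if $v\in\mathcal G$;*
2. *their $2\delta$-neighbourhood has measure at most $1/B$ if $\operatorname{dist}(v,\mathcal G)\ge1/N$.*

The point is that the lower bound on $n\delta$ does not depend on $B$.

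*Proof.* Let $w_1<\dots<w_m$ be the multiples of $1/B$ in $[-N,N]$ at distance at least $1/(2N)$ from $\mathcal G$. Define
$$\kappa_i=1+\frac{w_{i+1}-w_i}{\operatorname{dist}(w_i,\mathcal G)},\qquad r_1=\frac1{16NB},\qquad r_{i+1}=\frac{r_i}{B\kappa_i},\qquad\delta=\frac{r_m}{4N}.$$
Take the $n=B^m$ points
$$(t,z)=\sum_{i=1}^ma_ir_i\,(1,w_i),\qquad a_i\in\{0,\dots,B-1\}.$$
Since $(B-1)r_i\le r_{i-1}-r_i$, we have $t\le1/(16N)$. Hence $z-tv=\sum a_ir_i(w_i-v)$ lies in $[-\frac18,\frac18]$.

We have $w_{i+1}-w_i=1/B$ except for at most two indices, for which $\kappa_i\le11N$. Over the other indices, $\sum(\kappa_i-1)$ is bounded by four harmonic sums, one for each endpoint of $\mathcal G$. Each is at most $1+\log(4N^2)$. Thus $\prod\kappa_i\lesssim N^{10}$, and
$$n\delta=\Big(64N^2\prod\kappa_i\Big)^{-1}\gtrsim N^{-12}.$$

If $v\in\mathcal G$, the steps $s_i=r_i|w_i-v|$ satisfy $s_{i+1}\le s_i/B$. Two digit strings that first differ at place $i$ therefore give values at distance at least
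$$s_i-(B-1)\sum_{l>i}s_l\ge s_m\ge2\delta .$$

If $\operatorname{dist}(v,\mathcal G)\ge1/N$, then $|v-w_i|\le1/B$ for some $i$. Once the first $i-1$ digits are fixed, the values lie in an interval of length $r_i+2Nr_i$. The neighbourhood in (2) thus has measure at most $B^{i-1}\cdot4Nr_i\le4Nr_1\le1/B$. ∎

### 4.3. Creating and erasing oscillations

**Lemma 4.3.** *Let $R,T\ge1$. Let $P(v)$ and $w(y,v)$ be smooth functions on the cylinder, supported in $|v|\le R$, with $C^3$ norms at most $R$ and $\int w\,dy=0$. There is a pulse at time $T$ from $P+w$ to $P$, and one at time $-T$ from $P$ to $P+w$, with*
$$\text{cost}\lesssim\|w\|_2^2+R^3T^{-1/2},\quad\text{error}\lesssim R^3T^{-1/2},\quad\text{weight}=T^{-3/2},\quad\text{size}\lesssim RT .$$

*Proof.* Let $w_s=e^{s\sqrt T\partial_y^2}w$. Take $\nu_1=T^{-3/2}$, $g_1=P+w_s$ and $F_1=D_Tw_s$. Then
$$\nu_1D_T^2w_s=\sqrt T\,\partial_y^2w_s+O(RT^{-1/2}),\qquad\|w_1\|_1\lesssim R^2e^{-\sqrt T},$$
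which bounds the error. The cost is bounded using $\sqrt T\int_0^1\|\partial_yw_s\|_2^2\,ds\le\frac12\|w\|_2^2$. For the second pulse take $g_1=P+w_{1-s}$ and $F_1=-D_{-T}w_{1-s}$. ∎

### 4.4. Translating a bump

**Proposition 4.4.** *Let $h:\mathbb R\to[0,1]$ be smooth, even and supported in $[-1,1]$, with $\|h\|_{C^3}\le H$. Let $N$ be a large integer with $1\le H\le N$, and let $1\le\ell\le N$. There is a chain on the cylinder from $h(v)$ to $h(v-\ell)$ with*
$$\text{cost}\lesssim\ell H^2N^{-1/2},\qquad\text{weight}\lesssim\ell N^{1/2},\qquad\text{error}\le e^{-N},\qquad\text{size}\le\exp(N^C).$$

*Proof. Step 1: reduction to exchanges.* Choose $\epsilon\in[N^{-27},N^{-26}]$ with $\ell/\epsilon\in\mathbb N$. The function $u=h(\cdot-\frac\epsilon2)-h(\cdot+\frac\epsilon2)$ is odd. An even partition of unity splits it as $u=\sum_{i=0}^{N+1}u_i$, where $u_i$ is odd and
$$\operatorname{supp}u_i\subset\mathcal G_i=\big\{\,\big||v|-i/N\big|\le1/N\big\},\qquad|u_i|+N^{-1}|u_i'|\lesssim\epsilon H .$$
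Fix $i$ and let $P=h(\cdot+\frac\epsilon2)+\sum_{l<i}u_l$. We construct a chain from $P$ to $P+u_i$ with
$$\text{cost}\lesssim\epsilon H^2N^{-3/2},\quad\text{weight}\lesssim\epsilon N^{-1/2},\quad\text{error}\le e^{-2N},\quad\text{size}\le\exp(N^C). \tag{4.1}$$
Concatenating $(N+2)\ell/\epsilon$ translates of such chains proves the proposition.

*Step 2: a flattened profile.* Let $\chi_0$ equal $1$ within distance $1/N$ of $\mathcal G_i$ and vanish beyond distance $2/N$, with $|\chi_0^{(m)}|\lesssim N^m$ for $m\le3$. With $c=h(i/N)$, set
$$\widetilde P=(P-h)+c\,\zeta(v/N)+\chi_0\,(h-c),\qquad K(v)=\int_{-\infty}^vu_i .$$
Then $\widetilde P=P$ within distance $1/N$ of $\mathcal G_i$, and both vanish for $|v|\ge N$.

We have $|(P-h)'|\lesssim\epsilon HN$, and $|h-c|\le3H/N$ on the support of $\chi_0$. Since $u_i$ is odd, $K$ is supported in $[-2,2]$. Hence
$$\|\widetilde P'\|_2^2\lesssim H^2/N,\qquad\|K\|_2^2\lesssim\epsilon^2H^2/N^2. \tag{4.2}$$

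*Step 3: shielding the other velocities.* Apply Lemma 4.2 to $\mathcal G_i$ with $B=N^{30}$, and order the points by time. Define the strips and the $1$-periodic functions
$$S_j=\{\operatorname{dist}(x_{t_j}-z_j,\mathbb Z)<\delta\},\qquad m_j(x)=\frac1n\sum_{l\in\mathbb Z}\eta_\delta(x-z_j-l).$$
Then $m_j\lesssim N^{12}$ and $\sum_j\int_0^1m_j=1$.

Take cut-offs $\chi_j$ with values in $[0,1]$, equal to $1$ on $S_j$ and supported in the strip of twice the width. Put $\chi=1-\prod_j(1-\chi_j)$ and
$$w(y,v)=(\widetilde P-P)(v)\,\big[\chi(y,v)-\chi(y+\tfrac12,v)\big].$$
For $|v|\le N$, the function $\chi$ is supported in $|y|<\frac14$ modulo $1$. Together with Lemma 4.2(2), this gives
$$\int w\,dy=0,\qquad P+w=\widetilde P\ \text{ on every }S_j,\qquad\|w\|_2^2\lesssim N/B=N^{-29}.$$

*Step 4: the exchange.* Let $\omega=\epsilon N^{-1/2}$. At time $t_j$ use the pulse
$$\nu_j=\omega m_j,\qquad F_j=K(v)/\omega,\qquad g_j=P+w+u_i(v)\Big(\sum_{l<j}m_l(x_{t_l})+s\,m_j(x_{t_j})\Big).$$
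These pulses have no error, and their total weight is $\omega$.

By Lemma 4.2(1) the strips are disjoint over $\mathcal G_i$. Therefore $g_j=\widetilde P+s\,u_im_j(x_{t_j})$ on $S_j$, and there
$$D_{t_j}g_j=\widetilde P'+s\,u_i'\,m_j(x_{t_j}).$$
By (4.2), the total cost of these pulses is at most a constant times
$$\omega\big(H^2/N+\epsilon^2H^2N^{26}\big)+\frac{\epsilon^2H^2}{\omega N^2}\lesssim\epsilon H^2N^{-3/2}.$$

The final state is $P+u_i+\widetilde w$, where $\widetilde w=w+u_i\big(\sum_jm_j(x_{t_j})-1\big)$. This function has zero mean in $y$, and
$$\|w\|_2^2+\|\widetilde w\|_2^2\lesssim N^{-29}+\epsilon^2H^2N^{24}\lesssim\epsilon H^2N^{-3/2}.$$
Use Lemma 4.3 to create $w$ at time $-T$ and to erase $\widetilde w$ at time $T$. All $C^3$ norms above are at most $\exp(N^C)$. Taking $T=\exp(N^{C'})$ with $C'$ large gives (4.1). ∎

## 5. Passing from one scale to the next

Let $\theta$ be small, with $1/\theta\in\mathbb N$. Put
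$$\sigma=e^{-1/\theta},\qquad a_\theta=\mathbf 1_{[-1/2,1/2]}*\eta_\sigma .$$
On $\mathbb T_M$, this bump has mean $1/M$. We reduce the task of flattening it to tasks of the same kind in the variable $y$.

**Definition 5.1 (Programs).** Let $b(y)=a_{\theta'}(y)-1/M'$. A *program* from $(\theta,M)$ to $(\theta',M')$ consists of smooth functions
$$P_0=a_\theta,\ P_1,\ \dots,\ P_{n_*}=1/M\qquad\text{and}\qquad\phi_n^\pm\quad(0\le n<n_*)$$
on $\mathbb T_M$, together with chains on $\mathbb T_{M'}\times\mathbb T_M$
$$\text{from}\quad P_n(v)+\phi_n^-(v)b(y)\quad\text{to}\quad P_{n+1}(v)+\phi_n^+(v)b(y).$$
These end states must take values in $[-2/M',1+2/M']$.

The cost and error of the program are the sums of those of its chains. Its size is the largest of $n_*$, the sizes of the chains and the $C^2$ norms of $P_n,\phi_n^\pm$. Its *amplification factors* are
$$\Gamma_q=\frac1{M'}\sum_{n,\pm}\int_{\mathbb T_M}|\phi_n^\pm|^q\,dv,\qquad q=1,2.$$

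**Proposition 5.2 (Two programs).** *There is an absolute constant $C_1$ such that the following holds with $\Lambda(\theta)=\exp(\theta^{-C_1})$. Let $\theta'\le\theta$ be small, $M\ge\Lambda(\theta)$ and $M'\ge\Lambda(\theta')$.*

1. *There is a program with $\Gamma_1,\Gamma_2\le\theta^{-3}$.*
2. *If $\theta'=\theta$ and $M=\Lambda(\theta)M'$, there is a program with $\Gamma_1\le2$ and $\Gamma_2\le1+1/M'$.*

*Both have cost $\lesssim\theta$, error at most $e^{-1/\theta}$ and size at most $(MM')^C$.*

*Proof. The first and last chains.* A *heat pulse* has $\nu_1=\tau$ constant, $g_1=e^{s\tau\partial_v^2}P$ and $F_1=\partial_vg_1$. Its cost is $\|P\|_2^2-\|e^{\tau\partial_v^2}P\|_2^2$. Both programs begin and end with a heat pulse, for which $\phi^\pm=0$.

The first has $\tau=\theta^2$. It leads from $a_\theta$ to $h=\zeta\,e^{\theta^2\partial_v^2}a_\theta$, where the flow defining $h$ is taken on $\mathbb R$. Its error is $O(e^{-c/\theta^2})$ for some $c>0$. Its cost is $O(\theta)$, because $|\hat a_\theta(\xi)|\lesssim1/|\xi|$. The function $h$ is even, and
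$$0\le h\le1,\qquad0\le1-\int h\lesssim e^{-c/\theta^2},\qquad\|h'\|_2^2\lesssim\theta^{-1},\qquad\|h\|_{C^3}\le\theta^{-4}.$$

The last has $\tau=M^3$. It leads from any $P$ with $\int P=\int h$ and $\|P\|_2^2\lesssim\theta$ to the constant $1/M$, again with cost $O(\theta)$ and error $O(e^{-c/\theta^2})$. It remains to go from $h$ to such a $P$. We renumber so that $P_0=h$.

*Proof of (1).* Let $h^*(v)=\theta h(\theta v)$, so that $\|h^*\|_2^2\le\theta$. Put $n_0=\lceil M'\theta^{-2}\rceil$ and $\vartheta=M'/n_0$, and define
$$P_n=h+\frac n{n_0}(h^*-h),\qquad p_n=\frac{P_n-\vartheta h/M'}{1-1/M'}.$$
Write $a=a_{\theta'}$. For $n<n_0$, the $n$th chain is the single pulse at time $0$ given by
$$\nu_1=a,\qquad g_1=(1-a(y))\,p_n+\vartheta\,a(y)\big(h+s(h^*-h)\big),\qquad F_1=\vartheta\int_{-M/2}^v(h^*-h).$$
It has no error. Its end states have the required form and range, with $\phi_n^-=\vartheta h-p_n$ and $\phi_n^+=\vartheta h^*-p_n$.

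Since $\int a(1-a)^2\lesssim\sigma$, this pulse costs $O\big((\sigma+\vartheta^2)/(\theta M')\big)$. Summing over $n$ gives $O(\theta)$. Finally, $\Gamma_q\lesssim n_0/M'\lesssim\theta^{-2}$.

*Proof of (2). Step 1: the profiles.* Let $n_0=\lceil M'\log(1/\theta)\rceil$ and $c_n=(1-1/M')^n$. For displacements $\ell_n\in[\theta^{-11},2\theta^{-11}]$, set
$$Q_n=\frac1{M'}\sum_{l<n}c_l\,h(\cdot-\ell_l),\qquad P_n=c_nh+Q_n,\qquad\phi_n^-=0,\qquad\phi_n^+=c_n\big(h(\cdot-\ell_n)-h\big).$$
With $a=a_\theta$ we have $P_{n+1}+\phi_n^+b=P_n+\phi_n^+a$. Both this function and $P_n$ take values in $[0,1]$. Moreover,
$$\Gamma_1\le\frac2{M'}\sum c_n\le2,\qquad\Gamma_2\le\frac2{M'}\sum c_n^2\le\frac2{2-1/M'}\le1+\frac1{M'}.$$

Choose the $\ell_n$ independently at random, with a density $\pi$ satisfying $\|\pi\|_2^2\lesssim\theta^{11}$ and $\|\pi'\|_2^2\lesssim\theta^{33}$. Then $\mathbb EQ_n=(1-c_n)\,h*\pi$. Adding the variances gives
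$$\mathbb E\|Q_n\|_2^2\lesssim\theta^{11}+\frac1{M'},\qquad\mathbb E\|Q_n'\|_2^2\lesssim\theta^{33}+\frac1{\theta M'}.$$
Since $c_{n_0}\le\theta$, we can fix the $\ell_n$ so that
$$\|P_{n_0}\|_2^2+\frac{\theta^{-31}}{M'}\sum_{n<n_0}\|Q_n'\|_2^2\lesssim\theta. \tag{5.1}$$

*Step 2: the chains.* Apply Proposition 4.4 with $\ell=\ell_n$, $H=\theta^{-4}$ and $N=\theta^{-40}$. We obtain a chain $(t_j,\nu_j,g_j,F_j)$ on the cylinder with cost $O(\theta)$, weight $O(\theta^{-31})$, error at most $\sigma^2$ and size at most $R=\exp(\theta^{-C})$.

Let $L=\lceil(R/\sigma)^{C'}\rceil$ with $C'$ large. On the centred fundamental domain of the torus define
$$
\begin{gathered}
\widetilde\nu_j(x)=a(x)\,\nu_j(Lx),\qquad\widetilde F_j=c_n\,\zeta(y)\,F_j(s,Ly,v),\\
\widetilde g_j=Q_n+c_n\big[(1-a(y))\,h+a(y)\,g_j(s,Ly,v)\big].
\end{gathered}
$$
Choose strictly increasing times $\widetilde t_j\in\Lambda(\theta)^{-1}\mathbb Z$ with $|\widetilde t_j-t_j/L|\le2R/\Lambda(\theta)$. This defines a chain from $P_n$ to $P_n+\phi_n^+a$. The integrands in its cost and error are supported in $\{|y|\le\frac34,\ |v|\le R\}$.

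We first evaluate these integrals with $t=t_j/L$ in place of $\widetilde t_j$. On that set,
$$|a(x_t)-a(y)|+|D_ta(y)|\lesssim\frac{R^2}{\sigma L}.$$
Up to $O(R^C/(\sigma L))$, the residual is thus $c_na(y)$ times the original one, and
$$D_t\widetilde g_j=Q_n'+c_n(1-a(y))\,h'+c_n\,a(y)\,(D_{t_j}g_j)(s,Ly,v).$$
The product $a(x_t)(1-a(y))$ vanishes unless $y$ lies in two intervals of length $O(\sigma)$, and $\sigma$ exceeds the period $1/L$. Hence
$$M'\cdot\text{error}\lesssim\sigma^2,\qquad M'\cdot\text{cost}\lesssim\theta^{-31}\|Q_n'\|_2^2+\sigma\theta^{-32}+c_n^2\theta .$$

Replacing $t_j/L$ by $\widetilde t_j$ changes these quantities by at most $(RL/\sigma)^C/\Lambda(\theta)$. We fix $C_1$ so that this is at most $\sigma^2$. Summing over $n<n_0$ and using (5.1) gives the bounds on cost and error. In both cases the size bound follows from the formulas. ∎

## 6. The cascade: proof of Proposition 4.1

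### 6.1. Parameters

Let $k_0$ be a large integer and $k_{i+1}=k_i^{14}$. For $k_i\le k<k_{i+1}$, set
$$\theta_k=k_{i+1}^{-4},\qquad M_k=\Lambda(\theta_k)^{\,k_{i+1}-k}.$$
Let $\Pi_k$ be a program from $(\theta_k,M_k)$ to $(\theta_{k+1},M_{k+1})$. We take it of type (2) if $k+1<k_{i+1}$, and of type (1) otherwise.

We have $\prod_k(1+1/M_k)\le2$ and $\prod_{l\le i}k_l^{12}\le k_i^{13}$. So for $k_i\le k<k_{i+1}$, the products over $k_0\le l<k$ of the bounds in Proposition 5.2 are at most
$$k_{i+1}\ \text{ for }\Gamma_2,\qquad2^kk_{i+1}\ \text{ for }\Gamma_1. \tag{6.1}$$

Since $k_{i+1}\le k^{14}$, there is an absolute $c>1$ such that $M_k$, $M_{k+1}$ and the size of $\Pi_k$ are at most $\exp(Ck^{c-1})$. Put
$$Z_k=\exp(k^{c+1}),\qquad\Xi_k=Z_1Z_2\cdots Z_{k-1}.$$
A quantity attached to level $k$ is *moderate* if it is $O(\exp(Ck^c))$. It is *negligible* if it is $O(\exp(Ck^c)/Z_{k-1})$. The constants must not depend on $k$ or $k_0$. We write $A\preceq B$ if $A/B$ is moderate. We shall use two facts:

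- A negligible quantity, summed over $k\ge k_0$, is $o(1/M_{k_0})$ as $k_0\to\infty$.
- Moderate quantities, as well as $Z_k$ and $Z_{k+1}$, are at most $\Xi_k^{o(1)}$ as $k\to\infty$.

### 6.2. Tasks

A *task* of level $k$ is a tuple $(t_*,\tau,\lambda,U,\Theta)$, where $U$ and $\Theta$ are smooth functions supported in the unit disc. Put $V=\lambda x_{t_*}$. The *slot* of the task is the interval between its *near end* $t_*+\tau/2$ and its *far end* $t_*+\tau$. The task is to define $g$ on the slot so that
$$g=U+\Theta\,a_{\theta_k}(V)\ \text{ at the near end},\qquad g=U+\Theta/M_k\ \text{ at the far end},$$
where $a_{\theta_k}$ is extended with period $M_k$.

There is one task of level $k_0$, namely $(\frac34,-\frac12,\Xi_{k_0},0,\Theta_0)$, where $0\le\Theta_0\le1$ is a fixed non-zero cut-off. Its slot is $[\frac14,\frac12]$. Outside this slot we set $\nu=F=0$ and let $g$ keep its end values. These are
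$$g^-=\Theta_0/M_{k_0},\qquad g^+=\Theta_0\,a_{\theta_{k_0}}(V).$$

Consider a task of level $k$, and let $n_*,P_n,\phi_n^\pm$ be the data of $\Pi_k$. Put $T=2n_*Z_k$, and for $0\le\rho\le T$ define
$$t(\rho)=t_*+\frac{\tau T}{2T-\rho},\qquad\mu(\rho)=-\lambda(2T-\rho).$$
Then $t(\rho)$ runs from the near end to the far end, with speed between $|\tau|/(4T)$ and $|\tau|/T$. A direct computation gives
$$\mu(\rho+\rho')\,x_{t(\rho+\rho')}=\mu(\rho)\,x_{t(\rho)}+\rho'V. \tag{6.2}$$

For $0\le n<n_*$, let $\rho_n=(2n+1)Z_k$ and $X_n=\mu(\rho_n)x_{t(\rho_n)}$. To the $n$th chain we attach two *children*, which are the tasks of level $k+1$ given by
$$\Big(t(\rho_n),\ \pm\frac\tau{16n_*},\ \mu(\rho_n),\ U_n^\pm,\ \Theta\,\phi_n^\pm(V)\Big),$$
$$U_n^-=U+\Theta\Big(P_n-\frac{\phi_n^-}{M_{k+1}}\Big)(V),\qquad U_n^+=U+\Theta\Big(P_{n+1}-\frac{\phi_n^+}{M_{k+1}}\Big)(V).$$
Since $|t(\rho_n\pm Z_k)-t(\rho_n)|\ge|\tau|/(8n_*)$, the children's slots are disjoint and lie in the parent's slot. They fill one eighth of it.

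By the range condition in Definition 5.1, $\max(\|U\|_\infty,\|U+\Theta\|_\infty)$ grows by a factor of at most $1+4/M_{k+1}$ from parent to child. So $|U|+|\Theta|\le C$ at all levels. By induction, the number of tasks of level $k$ is moderate, and each satisfies
$$1/|\tau|\preceq1,\qquad\Xi_k\le|\lambda|\preceq\Xi_k,\qquad|\nabla U|+|\nabla\Theta|\preceq\Xi_{k-1}. \tag{6.3}$$

The map $(X_n,V)$ from the plane to $\mathbb T_{M_{k+1}}\times\mathbb T_{M_k}$ has a fundamental cell of diameter $\lesssim(M_k+M_{k+1})/|\lambda\tau|\preceq1/\Xi_k$. Let $\Phi$ be $|\Theta|$, $\Theta^2$, or $\Theta$ times a fixed test function. By (6.3), its oscillation on each cell is negligible. Hence, for any function $u$ on the torus with moderate supremum,
$$\int_{\mathbb R^2}\Phi\,u(X_n,V)=\frac1{M_k}\int_{\mathbb R^2}\Phi\cdot\iint u\,\frac{dy\,dv}{M_{k+1}}+\text{negligible}. \tag{6.4}$$
In particular, $\|g^+\|_2^2\gtrsim1/M_{k_0}$, whereas $\|g^-\|_2^2\lesssim1/M_{k_0}^2$.

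### 6.3. Realising the pulses

Let $(t_j,\nu_j,g_j,F_j)$ be a pulse of the $n$th chain. Put
$$\hat t=t(\rho_n+t_j),\qquad\hat\mu=\mu(\rho_n+t_j),\qquad\xi=\lambda(t_*-\hat t).$$
Then $|\hat\mu|\preceq\Xi_{k+1}$ and $\Xi_k\preceq|\xi|$. By (6.2),
$$\hat\mu\,x_{\hat t}=X_n+t_jV,\qquad D_{\hat t}\big[u(X_n,V)\big]=\xi\,(D_{t_j}u)(X_n,V). \tag{6.5}$$

We realise the pulse on the interval $|t-\hat t|\le1/\Xi_{k+2}$. The times $\hat t$ of one chain are separated by at least $M_{k+1}|\tau|/(4M_kT)$. They lie within $|\tau|\max_j|t_j|/T$ of $t(\rho_n)$. So these intervals are disjoint and lie between the slots of the two children.

On such an interval, let $s(t)$ go monotonically from $0$ to $1$ in the direction of $\tau$. We take a rescaling of a fixed smooth function that is constant near the endpoints. Define
$$
\begin{gathered}
\nu(t,x)=|s'(t)|\,\xi^{-2}\,\nu_j(\hat\mu x)\,\zeta(x/4),\\
g=U+\Theta\,g_j(s(t),X_n,V),\qquad F=\operatorname{sgn}(\tau)\,\xi\,\Theta\,F_j(s(t),X_n,V).
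\end{gathered}
$$

At the remaining times of the slot, outside the children's slots, we set $\nu=F=0$ and keep $g$ constant in time. Moving from the near end to the far end, we meet for each $n$, in this order:

1. the value $U+\Theta P_n(V)$;
2. the slot of the child with sign $-$;
3. the value $U+\Theta\,g^{\rm in}(X_n,V)$, the pulses of the $n$th chain, and the value $U+\Theta\,g^{\rm out}(X_n,V)$;
4. the slot of the child with sign $+$;
5. the value $U+\Theta P_{n+1}(V)$.

Between two pulses, $g$ keeps the final value of the preceding one. These values match the end values prescribed for the task and for its children. The only jumps are those counted in the errors of the chains.

### 6.4. Cost and residual

During a pulse, $|\hat\mu|\,|t-\hat t|$ and $(|\nabla U|+|\nabla\Theta|)/|\xi|$ are negligible. By (6.5) we therefore have, on the unit disc,
$$
\begin{aligned}
\partial_tg-\nu D_tF&=s'\big\{\Theta\,[\partial_sg_j-\nu_jD_{t_j}F_j](s,X_n,V)+\text{negligible}\big\},\\
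\nu\,(|D_tg|^2+F^2)&=|s'|\big\{\Theta^2\,[\nu_j(|D_{t_j}g_j|^2+F_j^2)](s,X_n,V)+\text{negligible}\big\}.
\end{aligned}
$$
Let $\nu^{(k)}$ be the part of $\nu$ coming from level $k$. Let $r^{(k)}$ be the measure formed by the first line and by the jumps at level $k$. Set
$$E_{q,k}=\frac1{M_k}\sum_{\text{tasks of level }k}\|\Theta\|_q^q .$$
By (6.4) and Proposition 5.2, up to negligible terms,
$$E_{q,k+1}\le\Gamma_q(\Pi_k)E_{q,k},\qquad\int\nu^{(k)}(|D_tg|^2+F^2)\lesssim\theta_kE_{2,k},\qquad|r^{(k)}|(\Omega)\le e^{-1/\theta_k}E_{1,k}.$$
Put $r=\sum_kr^{(k)}$. By (6.1),
$$M_{k_0}\Big(\int\nu\,(|D_tg|^2+F^2)+|r|(\Omega)\Big)\lesssim\sum_{i\ge1}k_i^2\big(k_i^{-4}+2^{k_i}e^{-k_i^4}\big)+o(1).$$
This tends to zero as $k_0\to\infty$, which gives the inequality in Proposition 4.1.

We now check the equation. The total length of the slots of level $k$ tends to zero, so $g$ is defined for almost every time, and $|g|\le C$. Let $g^{(k)}$ agree with $g$ outside these slots and be affine in time on each of them, with the prescribed end values. Then $g^{(k)}\to g$ boundedly almost everywhere, and
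$$\partial_tg^{(k)}=\sum_{l<k}\big(\nu^{(l)}D_tF+r^{(l)}\big)+\sum_{\text{tasks of level }k}\pm\frac{\mathbf 1_{\rm slot}}{|\text{slot}|}\,\Theta\,\big(a_{\theta_k}(V)-1/M_k\big).$$
By (6.4), the last sum tends to zero in the sense of distributions. Since $\nu F\in L^2$, we obtain $\partial_tg=D_t(\nu F)+r$, as required.

### 6.5. Regularity of the coefficient

The function $\nu^{(k)}$ is smooth, and its support has measure at most $\Xi_k^{-1+o(1)}$. Its derivatives of order $m\le2$ in $(t,x)$ are bounded by $\Xi_k^{m-1+o(1)}$. In particular $\nu\le1$ when $k_0$ is large. By interpolation,
$$\|\nu^{(k)}\|_{W^{\alpha,p}}\le\Xi_k^{\alpha-1-1/p+o(1)}\qquad(0\le\alpha\le2),$$
which is summable when $\alpha<1+1/p$.

Every non-negative $C^2$ function $u$ on the whole space satisfies $|\nabla\sqrt u|^2\lesssim\|\nabla^2u\|_\infty$. Hence
$$\|\sqrt{\nu^{(k)}}\|_{H^\gamma}\le\Xi_k^{\gamma-1+o(1)}\qquad(0\le\gamma\le1).$$
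The supports of the $\nu^{(k)}$ are disjoint, so $\sqrt\nu=\sum_k\sqrt{\nu^{(k)}}$. This proves (1.3).

For $d>1$, multiply $g$, $(F,0,\dots,0)$ and $r$ by a fixed cut-off supported in the unit ball of the remaining variables $(y',v')$. Multiply $\nu$ by $\zeta(|x'|/4)$. The additional derivatives of $g$ contribute $O(\|\nu\|_1)$ to the cost, and $\|\nu^{(k)}\|_1\preceq\Xi_k^{-2}$ is negligible. This completes the proof of Proposition 4.1. ∎

## 7. Non-uniqueness of weak solutions

*Proof of Theorem 1.3.* Take $\nu,g,F,r$ from Proposition 4.1, with $\varepsilon$ to be fixed below. Write $D=D_t$ and
$$m=\|g^+\|_2^2,\qquad\Psi=4\cdot\mathbf 1_{(1/2,3/4)}(t)\,g^+,\qquad\varpi=\exp\big(-\sqrt{1+|y|^2+|v|^2}\big).$$
Then $\int g\Psi=m$, $\|\Psi\|_{L^1_tL^2_{y,v}}=\sqrt m$ and $|D\varpi|+|D^2\varpi|\lesssim\varpi$.

Test functions and fields are taken in $C_c^\infty([0,1)\times\mathbb R^{2d})$. On $L^1(\Omega;\varpi)$ define the seminorm
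$$\mathfrak n(\Phi)=\inf\big\{\|\varpi a\|_1+\|\sqrt\nu\,b\|_2\;;\ \Phi=a+\nu D\cdot b,\ b\text{ a test field}\big\}.$$
We claim that $\Psi$ has positive $\mathfrak n$-distance from the functions $-\partial_t\varphi-\nu D\cdot D\varphi$, where $\varphi$ is a test function. Otherwise there are sequences, whose index we omit, such that
$$-\partial_t\varphi=\Psi+a+\nu D\cdot(D\varphi+b),\qquad\|\varpi a\|_1+\|\sqrt\nu\,b\|_2\to0. \tag{7.1}$$

*Step 1: a truncated energy estimate.* Fix $\kappa\ge1$. Let $S(s)=\kappa^2\log\cosh(s/\kappa)$ and $u=S'(\varphi)$. Then
$$|u|\le\kappa,\qquad u^2\le2S(\varphi),\qquad S''(\varphi)=1-u^2/\kappa^2,\qquad|S'''|\le2S''/\kappa .$$
Multiply (7.1) by $\varpi u$ and integrate over $(t,1)\times\mathbb R^{2d}$. With $S$ and $S''$ evaluated at $\varphi$, this gives
$$\int\varpi S\Big|_t+\int_t^1\!\!\int\varpi\nu S''|D\varphi|^2=\int_t^1\!\!\int\Big[\varpi u(\Psi+a)+\nu S\,D\cdot D\varpi-\nu b\cdot(\varpi S''D\varphi+uD\varpi)\Big].$$
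The inequalities of Young and Gronwall yield
$$\sup_t\int\varpi u^2+\int_\Omega\varpi\nu S''|D\varphi|^2\lesssim m+o(1), \tag{7.2}$$
with a constant independent of $\kappa$ and $\varepsilon$.

*Step 2: testing against $g$.* On the support of $g$ and $F$ we have $\varpi\gtrsim1$. Multiply (7.1) by $gS''$ and use the equation for $g$:
$$\int gS''\Psi=\int g^-u(0)-\int\nu S''F\cdot D\varphi+\int u\,dr+\int\nu S''D\varphi\cdot Dg+\int\nu gS'''|D\varphi|^2+o(1).$$
Here the terms containing $a$ and $b$ tend to zero by (7.1) and (7.2). The left side is $m+O(m/\kappa^2)+o(1)$. Estimating the right side with (7.2) and Proposition 4.1 gives
$$m\le Cm\big(\sqrt\varepsilon+\kappa\varepsilon+1/\kappa\big).$$
For $\kappa=\varepsilon^{-1/2}$ and $\varepsilon$ small, this is impossible. The claim follows.

*Step 3: duality.* By the Hahn–Banach theorem, there is a linear functional bounded by $\mathfrak n$ that vanishes on all $-\partial_t\varphi-\nu D\cdot D\varphi$ and does not vanish on $\Psi$. It is represented by a function $w\ne0$ with $|w|\le\varpi$.

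The bound $|\int\nu w\,D\cdot b|\le\|\sqrt\nu\,b\|_2$ gives $\sqrt\nu\,Dw\in L^2$, since in the original variables $\nu$ depends only on $(t,x)$. Thus $w$ is a weak solution with datum $0$. This proves (1).

*Step 4: positive solutions.* Construct a weak solution $f$ with datum $\psi=c\varpi$ as in Section 3. That construction does not use (H). The functions $ce^{\pm Ct}\varpi$ are super- and subsolutions of the approximate equations, so
$$ce^{-C}\varpi\le f\le ce^C\varpi .$$
For $|s|\le ce^{-C}$, the functions $f+sw$ are therefore distinct non-negative weak solutions with datum $\psi$. They are dominated by a multiple of $\varpi$, so their weakly continuous representatives have mass one at all times. This proves (2). ∎

*Proof of Corollary 1.5.* In the variables $(y,v)$, the equation is a Fokker–Planck equation with bounded coefficients and no drift. For such equations, every narrowly continuous solution consisting of probability measures is the family of time marginals of a solution of the martingale problem. This is the superposition principle [8, Theorem 2.6]. Apply it to the solutions $f+sw$ and return to the variables $(x,v)$. ∎
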